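\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{Five lectures on mass formulae of light hadrons to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
{\bf Abstract}
\end{center}

The subject of these lectures is the set of relations that $SU(3)$ symmetry
imposes on the masses and magnetic moments of light hadrons when
$m_u,m_d,m_s$ are all different. All such relations are found in closed form,
for any multiplet and any order in the quark mass differences and in the
electric charge. Among them are a version of the Gell-Mann--Okubo formula
valid through third order in the mass differences, and a relation among the
ten decuplet masses, with no other input, valid through fifth order. At the
next order no relation survives in either multiplet.\\
No model of hadrons is used. The starting assumption is the usual expansion
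around equal quark masses. Its convergence is not studied and no fits are
made.\\
The point of departure is the lowest order treatment in ``Nine lectures on
quark structure of light hadrons'' by B.V.~Martemyanov (1999). The closest
later works are the third order expansions of W.~Bietenholz et al.\
(arXiv:1102.5300) and R.~Horsley et al.\ (arXiv:1411.7665), and the all order
sum rules for $SU(2)$ flavor groups of M.~Gavrilova, Y.~Grossman and
S.~Schacht (arXiv:2205.12975). Other references are given in the text.
Nothing in the text depends on the problems.

\section{Lecture 1. Violation of $SU(3)$ symmetry}
\subsection{Known formulae}

We say that a formula holds {\it through order} $k$ if its corrections begin
at order $k+1$ in the quark mass differences.

The Gell-Mann--Okubo formula holds through first order. Second order is
reached by the Coleman--Glashow formula and by four decuplet relations that
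express the absence of the 64-plet (S.~Okubo, Phys.\ Lett.\ 4 (1963) 14;
R.F.~Lebed, hep-ph/9411204). All these have constant coefficients. Second
order relations that contain a ratio of quark masses are also known; see the
review by U.-G.~Mei{\ss}ner, hep-ph/9302247, around eq.~(3.28). Bietenholz et
al.\ and Horsley et al.\ gave the general expansion of the masses through
third order without electromagnetism. The third order relations found below
at $e=0$ are implicit in their parametrizations.

On the mathematical side, B.~Kostant (Amer.\ J.\ Math.\ 85 (1963) 327) proved
that the polynomial covariants of one adjoint matrix form a free module over
the invariants. The degrees of its generators determine the {\it number} of
relations at $e=0$, so that number is not new. Modules of covariants were
applied to flavor physics by B.~Grinstein et al.\ (arXiv:2312.13349).

To our knowledge the following results are new: the explicit and complete
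list of relations at all orders in both mass differences and charge
(lecture 2), the removal of the quark masses from them with no loss of
accuracy (lecture 3), and the resulting formulae beyond third order
(lecture 4).

\subsection{Quark masses and charges}

On the quark level the symmetry is violated by the terms $\bar q\nu q$ and
$eA_\mu\bar q\gamma^\mu Qq$, where
$$
\nu={\rm diag}(m_u,m_d,m_s)-\bar m ,\qquad
Q={\rm diag}\left(\tfrac23,-\tfrac13,-\tfrac13\right),
$$
and $\bar m>0$ is the mean quark mass. Both matrices are traceless.

On the hadronic level let $A$ be a flavor tensor of observables, such as the
mass matrix of a multiplet or its matrix of magnetic moments. Perturbation
theory at fixed $\bar m$ gives
\begin{equation}
A=\sum_{k,l}e^lA_{kl}(\nu,Q).\label{exp}
\end{equation}
Here $A_{kl}$ is an $SU(3)$ covariant polynomial, homogeneous of degree $k$ in
$\nu$ and of degree $l$ in $Q$. For masses $l$ is even. For magnetic moments
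without radiative corrections $l=1$. The expansion (\ref{exp}) is our
assumption, and all statements below refer to its terms, up to whatever order
it exists.

We will constantly use the abbreviations
\begin{equation}
h=m_s-m_d,\qquad w=(m_d-m_u)(m_s-m_u),\qquad r=\frac{m_d-m_u}{m_s-m_d}.
\end{equation}
They are of order 1, 2 and 0 in $\nu$.

\subsection{Tensors as binary forms}

Divide $A$ into irreducible parts. A part of type $(p,q)$ is a traceless
tensor, symmetric in its $p$ upper and in its $q$ lower indices. Contract it
with $p$ copies of a row $x_\alpha$ and $q$ copies of a column $y^\alpha$. This
gives a polynomial $T(x,y)$. Every polynomial of these degrees is uniquely the
sum of a traceless one and a multiple of $xy=\sum x_\alpha y^\alpha$. So the
representation $(p,q)$ is the space of such polynomials modulo $xy$.

Since $\nu$ and $Q$ are diagonal, $T$ is invariant under diagonal $SU(3)$
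matrices. A monomial is invariant exactly when the power of $x_\alpha$ minus
the power of $y^\alpha$ is the same for all three flavors. Hence $p-q$ is a
multiple of 3. Put
$$
n=\min(p,q),\qquad j=|p-q|/3,\qquad
\xi_\alpha=x_\alpha y^\alpha\quad\mbox{(no sum)}.
$$
For $p\ge q$ we have
\begin{equation}
T=(x_1x_2x_3)^j\,F(\xi),
\end{equation}
where $F$ is homogeneous of degree $n$. For $p<q$ the roles of $x$ and $y$ are
exchanged, here and below. Working modulo $xy$ means restricting $F$ to the
plane $\xi_1+\xi_2+\xi_3=0$. Thus each irreducible part is a form of degree $n$
in two variables and has $n+1$ components.

We choose the following basis in this plane:
\begin{equation}
\eta=(0,-1,1),\qquad \zeta=(1,-1-r,r).
\end{equation}
For a diagonal matrix $W$ write $W\cdot\xi=\sum W_\alpha\xi_\alpha$. Then
\begin{equation}
\nu\cdot\eta=h,\qquad \nu\cdot\zeta=0,\qquad
Q\cdot\eta=0,\qquad Q\cdot\zeta=1,\label{dual}
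\end{equation}
so the basis is dual to the two sources of symmetry violation. Define the
components $f_0,\dots,f_n$ by
\begin{equation}
F(a\zeta+b\eta)=\sum_{i=0}^n\binom ni f_i\,a^ib^{n-i}.\label{fi}
\end{equation}
Let $g_i$ be the same components with $r$ set to zero in $\zeta$. They are
combinations of observables with constant coefficients. Since
$\zeta=(1,-1,0)+r\eta$,
\begin{equation}
f_i=\sum_{c=0}^i\binom ic r^{i-c}g_c .\label{shift}
\end{equation}

\subsection{Problem 1}

Find $n$ and $j$ for the four parts of $8\times10=8+10+27+35$ and check that
they have eight components in all.

\section{Lecture 2. Sum rules of any order}

In the first lecture we replaced the observables by their combinations $f_i$.
Now we find the order at which each $f_i$ first appears.

\subsection{Structure of the expansion}

We use the first fundamental theorem of invariant theory (H.~Weyl, ``The
Classical Groups''): every invariant tensor of $SU(3)$ is a linear combination
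of products of $\delta^\alpha_\beta$, $\epsilon^{\alpha\beta\gamma}$ and
$\epsilon_{\alpha\beta\gamma}$. Two $\epsilon$ tensors of opposite kinds reduce
to $\delta$'s, so each product needs only one kind.

The term of order $(k,l)$ in $T$ is an invariant polynomial in $x,y,\nu,Q$.
Following the contracted indices along the chains of matrices, we see that it
is a linear combination of the expressions
\begin{equation}
(\mbox{product of traces})\times
\prod_{1}^{j}\det(xW,xW',xW'')\times\prod_{1}^{n}(xWy).\label{str}
\end{equation}
Each $W$ is its own product, possibly empty, of matrices $\nu$ and $Q$. For
diagonal matrices
$$
xWy=W\cdot\xi,\qquad \det(xW,xW',xW'')=x_1x_2x_3\,[W,W',W''],
$$
where the bracket is the determinant whose rows are the three diagonals.

Now write $Q=P-\frac13$ with $P={\rm diag}(1,0,0)$, and use $P^2=P$,
$\nu P=\nu_uP$. After expansion each $W$ is either a power of $\nu$ or $P$, and
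the coefficients are polynomials in the quark masses. In each term {\it at
most $l$ of the matrices $W$ equal $P$}.

\subsection{Selection rule}

For a product of $n$ linear factors, $f_i$ is obtained by putting $\zeta$ into
$i$ factors and $\eta$ into the others, and averaging over the choices. So we
meet three kinds of factors.

{\bf Determinants.} The bracket $[\nu^a,\nu^b,\nu^c]$ is antisymmetric in the
quark masses. It is therefore divisible by the product of their three
differences, which is $hw$. A bracket containing $P$ still has two equal
columns at $m_d=m_s$, so it is divisible by $h$.

{\bf Factors with $\eta$.} Here $\nu^a\cdot\eta=\nu_s^a-\nu_d^a$ is divisible by
$h$, and $P\cdot\eta=0$.

{\bf Factors with $\zeta$.} From the definition of $\zeta$,
\begin{equation}
h\,W\cdot\zeta=(m_s-m_d)W_u-(m_s-m_u)W_d+(m_d-m_u)W_s=[1,\nu,W].\label{zeta}
\end{equation}
Hence $\nu^a\cdot\zeta$ is a polynomial divisible by $w$. In particular
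$\nu^2\cdot\zeta=w$. Also $P\cdot\zeta=1$.

Each of the $j$ determinants and of the $n-i$ factors with $\eta$ supplies one
$h$. Each of the $j$ determinants and of the $i$ factors with $\zeta$ also
supplies one $w$ unless it contains $P$, which happens at most $l$ times. We
have proved the following.

\medskip\noindent
{\bf Statement 1.} {\it To all orders in the quark masses, the part of order
$e^l$ in $f_i$ is divisible by
\begin{equation}
h^{\,n-i+j}\;w^{\,\max(0,\;i+j-l)}.\label{div}
\end{equation}
In particular $A_{kl}$ does not contribute to $f_i$ if $k<\kappa(i,l)$, where}
\begin{equation}
\boxed{\;\kappa(i,l)=\max(p,q)+i-2\min(l,\;i+j).\;}\label{kappa}
\end{equation}

The number $\kappa$ is the degree of (\ref{div}), since $\max(p,q)=n+3j$. One
case needs an amendment. For a singlet with $l=1$ the term $k=0$ is absent
because $\Tr Q=0$, and in this case we define $\kappa=1$.

\subsection{Completeness}

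Fix $m_u<m_d<m_s$ and $e\ne0$. Keep in (\ref{exp}) a finite set $S$ of orders
which, together with $(k,l)$, contains all $(k',l)$ with $k'<k$. Call $f_i$
{\it allowed} if $(\kappa(i,l),l)$ lies in $S$ for some $l$, and {\it
forbidden} otherwise. The forbidden components vanish by Statement 1. Let us
show that the allowed ones are arbitrary.

Take an allowed $i$ and a corresponding $l$. Put $t=\min(l,i+j)$ and choose
$0\le a\le i$, $0\le b\le j$ with $a+b=t$. Consider, modulo $xy$, the covariant
$$
T_i=\det(x,x\nu,xQ)^b\,\det(x,x\nu,x\nu^2)^{j-b}\,
(xQy)^a\,(x\nu^2y)^{i-a}\,(x\nu y)^{n-i}.
$$
Its degree in $Q$ is $t$. Its degree in $\nu$ is $n+i+3j-2t$, the value
(\ref{kappa}). By (\ref{dual}) and (\ref{zeta}) its components satisfy
\begin{equation}
f_{c}=0\quad(c>i),\qquad
f_i=\binom ni^{-1}h^{\,n-i+j}\,w^{\,i+j-t}\ne0 .\label{tri}
\end{equation}

If $t<l$, the degree in $Q$ has to be raised to $l$. For the physical charge
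matrix
$$
Q=3Q^2-\Tr Q^2,\qquad \tfrac32\Tr Q^2=1 .
$$
Applying the first identity to one factor $Q$ in each term raises the degree
by one and leaves the value unchanged. If $t=0$ and $l\ge2$, we first multiply
by the second expression. In this way $T_i$ becomes a term of an order in $S$,
except when $l=1$ and $i=j=0$.

Leave that case aside for a moment. By Statement 1 all forbidden components
of $T_i$ vanish. By (\ref{tri}) the allowed components of the allowed $T_i$
form a triangular matrix with nonzero diagonal. So linear combinations of the
$T_i$ give the allowed components any values we like.

Now let $l=1$ and $i=j=0$. For $n=0$ take $T_0=\Tr Q\nu=\nu_u\ne0$. For $n\ge1$
take
$$
T_0=(xQ\nu y)(x\nu y)^{n-1},\qquad T_1=(xQy)(x\nu y)^{n-1}.
$$
Their orders $(n,1)$ and $(n-1,1)$ lie in $S$. The first has $f_0=-h^n/3$ and
$f_c=0$ for $c\ge2$. The only nonzero component of the second is $f_1$.
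Subtracting a numerical multiple of $T_1$ from $T_0$ restores the triangular
form.

Different irreducible parts of $A$ can be chosen independently. So we arrive
at the following.

\medskip\noindent
{\bf Statement 2.} {\it In the expansion truncated to $S$, the forbidden $f_i$
vanish and the allowed $f_i$ can take arbitrary values. Every relation, linear
or not, that $SU(3)$ imposes on the truncated expansion at the given quark
masses follows from the vanishing of the forbidden $f_i$.}
\medskip

For baryon masses and moments, hermiticity and time reversal make $A$ a real
symmetric matrix. They impose nothing else. Indeed, any covariant may be
averaged with $A^\dagger$ and then with $A(\nu^*,Q^*)^*$. This preserves the
covariance and the orders, and does not change a real symmetric value.

\subsection{Number of formulae}

Let us switch off electromagnetism, that is, keep $l=0$ only. Then
$\kappa=\max(p,q)+i$. A part $(p,q)$ gives $\min(n+1,\;p+q-k)$ relations through
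order $k\le p+q$. The last of them, $F(\zeta)=0$, holds through order $p+q-1$.

Linear relations with constant coefficients end sooner, at order
$\max(p,q)-1$. At the next order the form $(hw)^j(\nu\cdot\xi)^n$ appears, and
as $\nu$ varies these powers span all forms of degree $n$.

The baryon octet has nine mass parameters (eight diagonal ones and the
$\Sigma^0$--$\Lambda$ mixing), and the decuplet has ten. We have
$$
8\times8=1+8+8+10+\overline{10}+27,\qquad 10\times\overline{10}=1+8+27+64,
$$
where $8=(1,1)$, $10=(3,0)$, $27=(2,2)$, $64=(3,3)$. For a real symmetric
matrix $10$ and $\overline{10}$ give one component together. The numbers of
independent relations are then as follows.

\begin{center}
\begin{tabular}{lcccccc}
valid through order & 1&2&3&4&5&6\\ \hline
octet, constant coefficients & 4&1&0&0&0&0\\
octet, all & 6&3&1&0&0&0\\
decuplet, constant coefficients & 7&4&0&0&0&0\\
decuplet, all & 8&6&4&2&1&0
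\end{tabular}
\end{center}

\subsection{Problem 2}

Show that for $p=q=n$ and $e=0$ the ratio $f_n/w^n$ is symmetric in the three
quark masses.

\section{Lecture 3. Elimination of quark masses}

The relations of the last lecture contain the ratio $r$, which is not a
hadronic observable. It might seem that a fifth order formula needs $r$ to a
similar accuracy. We show that a lowest order estimate from hadron masses is
enough. The idea is related to the freedom to redefine the quark mass matrix
(D.B.~Kaplan and A.V.~Manohar, Phys.\ Rev.\ Lett.\ 56 (1986) 2004), and to the
remark of R.F.~Lebed and M.A.~Luty (hep-ph/9401232) that electromagnetic terms
imitate a shift of $r$.

\subsection{Hadronic ratio}

Let $\phi=(\phi_u,\phi_d,\phi_s)$ be three hadron masses, or sums of masses,
that have expansions (\ref{exp}) and are permuted together with the flavors.
Two examples are
\begin{equation}
(m_{\Delta^{++}},\,m_{\Delta^-},\,m_\Omega),\qquad
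(m_p+m_{\Sigma^+},\;m_n+m_{\Sigma^-},\;m_{\Xi^0}+m_{\Xi^-}).\label{phi}
\end{equation}
The $d$ and $s$ quarks have equal charges, so $\phi_s=\phi_d$ when $h=0$.
Therefore $\phi_s-\phi_d=hC$, with $C$ a power series in $\nu$ and $e$. We
require the first order splitting to be nonzero, $C(0)\ne0$. Then $1/C$ is a
power series too. Define
\begin{equation}
\rho=\frac{\phi_d-\phi_u}{\phi_s-\phi_d}=r-\frac{\phi\cdot\zeta}{hC}.
\label{rho}
\end{equation}

The numerator $\phi\cdot\zeta=\phi_u-\phi_d+(m_d-m_u)C$ is a power series. At
$e=0$ the determinant $[1,\nu,\phi]$ is antisymmetric in the quark masses. By
(\ref{zeta}), $\phi\cdot\zeta$ is then divisible by $w$.

\subsection{Accuracy of the replacement}

Let $I$ be the ideal generated by $w$ and $e$ in the ring of power series in
$\nu$ and $e$. A series lies in $I^N$ exactly when its part of order $e^l$ is
divisible by $w^{\max(0,N-l)}$ for every $l$. So Statement 1 and the result
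just obtained read
$$
f_c\in h^{\,n-c+j}I^{\,c+j},\qquad \rho-r\in h^{-1}I .
$$
Replacing $r$ by $\rho$ adds $(\rho-r)\eta$ to $\zeta$. As in (\ref{shift}),
this turns $f_i$ into
$$
\sum_{c=0}^i\binom ic(\rho-r)^{i-c}f_c .
$$
The term with index $c$ lies in
$h^{\,n-c+j-(i-c)}I^{\,c+j+(i-c)}=h^{\,n-i+j}I^{\,i+j}$, whatever $c$ is. This
proves the following.

\medskip\noindent
{\bf Statement 3.} {\it If $C(0)\neq0$, Statement 1 remains true when $r$ in the
coefficients of $f_i$ is replaced by the ratio $\rho$ of hadron mass
differences.}

\subsection{Problem 3}

Show that $\phi=(m^2_{K^0},m^2_{K^+},m^2_{\pi^+})$ is also admissible, and find
$C$ at lowest order of the chiral expansion.

\section{Lecture 4. Mass formulae. Mixing}

We now write out the relations for baryons. The notation $X=O(Y,\,e^2Z)$ means
that the part of $X$ with $l=0$ is divisible by $Y$ and the part with $l=2$ by
$Z$. Terms of order $e^4$ and higher obey (\ref{div}) and are not displayed.
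Everywhere $r$ may be replaced by $\rho$.

\subsection{Octet of baryons}

The mass Lagrangian is bilinear in the octet matrices $\bar B$ and $B$, where
$$
B=\begin{pmatrix}
\frac{\Sigma^0}{\sqrt2}+\frac{\Lambda}{\sqrt6}&\Sigma^+&p\\
\Sigma^-&-\frac{\Sigma^0}{\sqrt2}+\frac{\Lambda}{\sqrt6}&n\\
\Xi^-&\Xi^0&-\frac{2\Lambda}{\sqrt6}
\end{pmatrix}.
$$
It includes the term
$m_{\Sigma\Lambda}(\bar\Sigma^0\Lambda+\bar\Lambda\Sigma^0)$, and
$m_{\Sigma^0},m_\Lambda$ denote the diagonal elements in this basis.

Substitute $y^\alpha x_\beta$ for both $B^\alpha_\beta$ and
$\bar B^\alpha_\beta$. Modulo $xy$ this is a nonzero covariant map onto $(2,2)$,
so it extracts the 27-plet:
\begin{align*}
F={}&(m_{\Sigma^+}+m_{\Sigma^-})\,\xi_1\xi_2+(m_p+m_{\Xi^-})\,\xi_1\xi_3
+(m_n+m_{\Xi^0})\,\xi_2\xi_3\\
&+\tfrac12m_{\Sigma^0}(\xi_1-\xi_2)^2+\tfrac32m_\Lambda\xi_3^2
-\sqrt3\,m_{\Sigma\Lambda}(\xi_1-\xi_2)\xi_3 .
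\end{align*}
Evaluating $F$ at $(0,-1,1)$, at $(1,-1,0)$ and at their sum gives
\begin{align}
g_0&=\tfrac12(3m_\Lambda+m_{\Sigma^0})-m_n-m_{\Xi^0}
-\sqrt3\,m_{\Sigma\Lambda},\nonumber\\
g_2&=2m_{\Sigma^0}-m_{\Sigma^+}-m_{\Sigma^-},\label{g}\\
2g_1&=g_2+m_p-m_n+m_{\Xi^-}-m_{\Xi^0}-2\sqrt3\,m_{\Sigma\Lambda}.\nonumber
\end{align}
Statement 1 with $n=2$, $j=0$ yields
\begin{align}
g_0&=O(h^2,\;e^2h^2),\label{o0}\\
g_1+rg_0&=O(hw,\;e^2h),\label{o1}\\
g_2+2rg_1+r^2g_0&=O(w^2,\;e^2).\label{o2}
\end{align}
Equation (\ref{o0}) is the Gell-Mann--Okubo formula. Equation (\ref{o1}) is the
second order version of the mixing formula of R.H.~Dalitz and F.~von Hippel
(Phys.\ Lett.\ 10 (1964) 153), of the known kind mentioned in lecture 1.

At $e=0$, dividing (\ref{o2}) by $r^2/2$ gives the Gell-Mann--Okubo formula
through third order:
\begin{equation}
3m_\Lambda+m_{\Sigma^0}-2(m_n+m_{\Xi^0})
=2\sqrt3\,m_{\Sigma\Lambda}-\frac{4g_1}{r}-\frac{2g_2}{r^2}
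+O\big(h^2(m_s-m_u)^2\big).\label{gmo3}
\end{equation}
The second and third order violation of the old formula is thus expressed
entirely through isospin splittings and mixing. The remainder is not enhanced
at small $r$. By Statement 2, (\ref{gmo3}) is the only octet relation valid
through third order, and none is valid through fourth.

\subsection{Mixing}

The quantities $m_{\Sigma^0},m_\Lambda,m_{\Sigma\Lambda}$ are given by the two
physical masses and the mixing angle $\theta$. So at $e=0$ equation (\ref{o2}),
with $\rho$ taken from the second triple in (\ref{phi}), determines $\theta$
from the eight octet masses alone. Let us find the accuracy, scaling $\nu$ by
a factor $\varepsilon$ at fixed $r>0$.

The last three terms of $F$ define a quadratic form $N$ on the plane. Its
eigenvalues are the two physical masses, and a change of $\theta$ rotates it.
To first order $N=m_0|\xi|^2+b\sum\nu_\alpha\xi_\alpha^2$. We assume $b\ne0$,
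which means that $\Sigma$ and $\Lambda$ are split at first order.

The vectors $\zeta$ and $\nu$ are orthogonal. Hence, at leading order,
$$
\left|\frac{\partial f_2}{\partial\theta}\right|
=2\,\frac{|\zeta|}{|\nu|}\,|N(\zeta,\nu)|
=2\,\frac{|\zeta|}{|\nu|}\,|b\,w| ,
$$
where $N(\zeta,\nu)$ is the associated bilinear form. This derivative is
nonzero and of order $\varepsilon$, while the true angle gives
$f_2=O(\varepsilon^4)$. By the implicit function theorem the root of $f_2=0$
near the lowest order angle equals $\theta$ up to $O(\varepsilon^3)$. The
remainder in (\ref{o1}) leaves an error $O(\varepsilon^2)$.

\subsection{Decuplet of baryons}

Let $m_{\alpha\beta\gamma}$ be the mass of the decuplet baryon with quarks
$\alpha,\beta,\gamma$. The mass Lagrangian is
$\sum m_{\alpha\beta\gamma}\bar D_{\alpha\beta\gamma}D^{\alpha\beta\gamma}$,
with $D$ symmetric. Substituting $xxx$ for $\bar D$ and $yyy$ for $D$, we get the
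form of the 64-plet,
$$
F=\sum_{\alpha\beta\gamma}m_{\alpha\beta\gamma}\,\xi_\alpha\xi_\beta\xi_\gamma .
$$
Statement 1 with $n=3$, $j=0$ gives
\begin{align}
f_0=\sum m_{\alpha\beta\gamma}\,\eta_\alpha\eta_\beta\eta_\gamma
&=O(h^3,\;e^2h^3),\label{d0}\\
f_1=\sum m_{\alpha\beta\gamma}\,\zeta_\alpha\eta_\beta\eta_\gamma
&=O(h^2w,\;e^2h^2),\label{d1}\\
f_2=\sum m_{\alpha\beta\gamma}\,\zeta_\alpha\zeta_\beta\eta_\gamma
&=O(hw^2,\;e^2h),\label{d2}\\
f_3=\sum m_{\alpha\beta\gamma}\,\zeta_\alpha\zeta_\beta\zeta_\gamma
&=O(w^3,\;e^2w).\label{d3}
\end{align}
Here $f_0=m_\Omega-3m_{\Xi^{*-}}+3m_{\Sigma^{*-}}-m_{\Delta^-}$ is Okubo's
combination. So the four known second order relations can be recombined into
relations valid through orders 2, 3, 4 and 5.

Let us write the last one in full. By Statement 3 we may use
$$
\rho=\frac{m_{\Delta^-}-m_{\Delta^{++}}}{m_\Omega-m_{\Delta^-}},\qquad
\sigma=1+\rho ,
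$$
and obtain
\begin{equation}
\boxed{\begin{aligned}
&m_{\Delta^{++}}-3\sigma m_{\Delta^+}+3\sigma^2m_{\Delta^0}
-\sigma^3m_{\Delta^-}\\
&\quad+3\rho\,(m_{\Sigma^{*+}}-2\sigma m_{\Sigma^{*0}}
+\sigma^2m_{\Sigma^{*-}})\\
&\quad+3\rho^2(m_{\Xi^{*0}}-\sigma m_{\Xi^{*-}})+\rho^3m_\Omega
=O(w^3,\;e^2w).
\end{aligned}}\label{five}
\end{equation}
Only the ten decuplet masses enter (\ref{five}). Its strong correction is of
sixth order and is proportional to $(m_d-m_u)^3(m_s-m_u)^3$. The
electromagnetic corrections of orders $e^2$ and $e^2\nu$ cancel as well.

Statement 2 shows that $f_3=0$ is the only decuplet relation valid through
fifth order, and that none is valid through sixth. If one keeps the strong
terms through third order together with $e^2$ and $e^2\nu$, exactly two
relations remain, (\ref{d1}) and (\ref{d3}).

\subsection{Where the formulae apply}

The gain in order requires three different quark masses. For $m_u=m_d$ and
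$e=0$ the relations with $i>0$ become isospin identities, and only the
classical formulae are left.

Present experimental data do not test the new formulae. Equation (\ref{o2}) has
a correction of order $e^2$, and the measured $g_2$ is mostly electromagnetic
(Lebed and Luty). Equations (\ref{d1}) and (\ref{five}) are protected against
this, but they need the separate $\Delta$ masses, which are poorly known.

The natural setting for them is lattice QCD, where $e$ can be set to zero and
the quark masses can be chosen. For example, with equally spaced quark masses
$r=1$, and (\ref{d3}) has integer coefficients:
\begin{multline*}
m_{\Delta^{++}}-6m_{\Delta^+}+12m_{\Delta^0}-8m_{\Delta^-}
+3m_{\Sigma^{*+}}-12m_{\Sigma^{*0}}+12m_{\Sigma^{*-}}\\
+3m_{\Xi^{*0}}-6m_{\Xi^{*-}}+m_\Omega=O(h^6).
\end{multline*}

\subsection{Problem 4}

Write the third order mass formula for the sextet of $cqq$ baryons at $e=0$.

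\section{Lecture 5. Magnetic moments of baryons}

Without radiative corrections a magnetic moment is linear in the quark
charges. So we can use the forms of the last lecture, with moments $\mu$ in
place of masses, and put $l=1$ in (\ref{div}). The overall factor $e$ is
omitted.

\subsection{Octet of baryons}

For the 27-plet we get
$$
f_0=O(h^2),\qquad f_1=O(h),\qquad f_2=O(w).
$$
All other components of $8\times8$ have $\kappa\le1$. Thus exactly two relations
hold through first order. By (\ref{g}), the first is
$$
3\mu_\Lambda+\mu_{\Sigma^0}-2(\mu_n+\mu_{\Xi^0})=2\sqrt3\,\mu_{\Sigma\Lambda},
$$
which is Okubo's relation of 1963. The second is $g_2+2rg_1+r^2g_0=0$. It extends
the isospin rule $2\mu_{\Sigma^0}=\mu_{\Sigma^+}+\mu_{\Sigma^-}$ to
$m_u\ne m_d$.

No component has $\kappa>2$. By Statement 2, a second order relation among the
octet moments must therefore use more than $SU(3)$ symmetry.

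\subsection{Decuplet of baryons}

For the 64-plet we get
$$
f_0=O(h^3),\qquad f_1=O(h^2),\qquad f_2=O(hw),\qquad f_3=O(w^2),
$$
and the smaller parts have $\kappa\le2$. Exactly three relations hold through
second order, $f_0=f_2=f_3=0$. One of them holds through third order:
\begin{equation}
\sum_{\alpha\beta\gamma}\mu_{\alpha\beta\gamma}\,
\zeta_\alpha\zeta_\beta\zeta_\gamma
=O\big((m_d-m_u)^2(m_s-m_u)^2\big).
\end{equation}
By Statement 3 its coefficients can be taken from the decuplet masses, as in
(\ref{five}). By Statement 2 no relation holds through fourth order.

\subsection{Problem 5}

Show that exactly one relation among the eight octet--decuplet transition
moments holds through second order, and that it belongs to the 35-plet.

\end{document}
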